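\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}[Le]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\intX}{int}
\newcommand{\BG}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\overline{\mathbb{R}}}
\newcommand{\Et}{\widetilde{E}}

\begin{document}

\title{A Short Proof of the Structure Theorem\\ for Minimal Locally Concave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
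\maketitle

\begin{abstract}
A theorem of Dobronravov says that each point of an extremal set of a minimal locally concave function lies on a line contained in that set, or in a generalized simplex that leaves the set only at its vertices. We give a short proof of the full statement, for arbitrary domains and obstacles. We place the possible vertices on a sphere and read off the line or the simplex from the highest point of their convex hull on the vertical axis.
\end{abstract}

\section{Introduction}
A function on a set $\Omega\subseteq\R^d$ is locally concave if it is concave along each segment contained in $\Omega$. Among the locally concave majorants of a given obstacle $f$ there is a smallest one, denoted by $\BG$. Such functions solve the degenerate Monge--Amp\`ere equation and serve as Bellman functions in harmonic analysis~\cite{StZa}.

On a bounded convex domain, Carath\'eodory's theorem provides simplices on which $\BG$ is affine. The regularity results of~\cite{CNS} and~\cite{DPF} start from these simplices. On a nonconvex domain the difficulty is that a simplex may leave $\Omega$. Guan~\cite{Guan} treated such domains assuming that the boundary data admit a smooth strictly locally concave extension. The general case is the main result of Dobronravov's paper~\cite[Theorem~12.2]{Dob}. Roughly speaking, each interior point where $\BG$ does not touch the obstacle lies on a line or in a possibly unbounded simplex on which $\BG$ is affine. The simplex meets the boundary and the contact zone exactly at its finite vertices.

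The proof in~\cite{Dob} is the only one we know of. It has two long stages. First, the point is placed in the convex hull of the possible vertices. This is done by induction on the dimension of the extremal set, using a description of its boundary and a series of lemmas that transfer vertices from one point to another. Second, Zorn's lemma provides a simplex that is minimal by inclusion, which requires a study of chains of unbounded simplices.

We prove the same statement, Theorem~\ref{main} below. The first stage is replaced by one separation argument (Lemma~\ref{axis}), and the second by maximizing one coordinate over a compact set (Lemma~\ref{top}). No result of~\cite{Dob} is assumed.

The way we choose the simplex is borrowed from Delaunay triangulations~\cite{Del}. They become convex hulls after lifting to a sphere or a paraboloid~\cite{Brown,ES}, and the cell containing a given point can be found by linear programming, or by intersecting the hull with a vertical ray~\cite{Rajan,Fuk}. We lift by central projection, so that directions land on the equator; compare~\cite[\S17]{Rock}. A related version of Carath\'eodory's theorem, in which a bounded simplex meets a given closed set only at its vertices, is~\cite[Theorem~3.1]{DL}.

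Several ingredients come from~\cite{Dob}. These are the sets of possible vertices, the expansion from a point used in Lemma~\ref{fill}, and the local Lemmas~\ref{local} and~\ref{tilt}, which are Lemma~11.3 and a case of Lemma~10.7 there, with condensed proofs. The reduction to relatively convex sets is indicated, without proof, in Section~15 of that paper.

\subsection{Structure of the paper}
Part~\ref{geom} involves no functions. It proves Theorem~\ref{geomth} on covering a relatively convex set by lines and simplices. Part~\ref{func} recalls the definition of extremal sets and deduces Theorem~\ref{main}.

\subsection{The ideas of the proof}
Let $X$ be a relatively closed and relatively convex subset of an open set $G$, with no extreme points. Place the given point of $X$ at the origin.
\begin{enumerate}
\item We send the points of $\partial G$ and the directions that are visible from the origin within $\clos X$ to the upper unit hemisphere of $\R^{d+1}$. They form a compact set $A$.
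\item The vertical axis meets $\conv A$, since otherwise $X$ would have an extreme point.
\item We write the highest point of the intersection as a convex combination of points of $A$. If its height is zero, these points give a line. If it is positive, they give a simplex.
\item Any further visible point of $\partial G$ on this line or simplex would allow us to go higher. So there is none, and this forces the line, or the simplex without its vertices, to lie in $X$.
\end{enumerate}

\subsection{Notation}
We write $\re=\R\cup\{\pm\infty\}$. The symbols $\clos$, $\intX$, $\ri$, $\aff$, $\conv$ stand for closure, interior, relative interior, affine hull, and convex hull. The set of nonnegative linear combinations of $u_1,\dots,u_k$ is $\cone(u_1,\dots,u_k)$. The norm $|\cdot|$ is Euclidean, and $S^{d-1}$ is the unit sphere of $\R^d$.

We use the following textbook facts; see~\cite{Rock}. The convex hull of a compact set is compact, and an affine functional strictly separates it from any point outside it. A nonzero vector of $\cone(u_1,\dots,u_k)$ is a positive combination of a linearly independent subfamily of the $u_i$ (Carath\'eodory's theorem for cones). A finite concave function on an open ball is continuous. A finite function on an interval is concave if it is concave near each point.

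\part{On relatively convex sets}\label{geom}

\section{Definitions}
\begin{Def}
Take finitely many points $v_i\in\R^d$ (at least one) and directions $e_j\in S^{d-1}$ (possibly none) such that the vectors $(v_i,1)$, $(e_j,0)$ are linearly independent in $\R^{d+1}$. The set
\begin{equation}\label{simplex}
C=\Big\{\sum_i a_iv_i+\sum_j b_je_j\;\Big|\;a_i,b_j\geqslant0,\ \sum_i a_i=1\Big\}
\end{equation}
is a generalized simplex. Its finite vertices form the set $V_{\fin}(C)=\{v_i\}$, and its vertices at infinity form the set $V_{\dir}(C)=\{e_j\}$.
\end{Def}
The independence condition says that $\dim C$ is one less than the total number of vertices, so this is the notion used in~\cite{Dob,Rock}. A point $y$ lies in $C$ exactly when $(y,1)$ lies in the cone generated by the $(v_i,1)$ and $(e_j,0)$. The coefficients in~\eqref{simplex} are unique. Hence $\ri C$ consists of the points with all coefficients positive, and each $v_i$ is an extreme point of $C$.

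\begin{Def}
A set $X\subseteq G$ is relatively convex in $G$ if $p,q\in X$ and $[p,q]\subseteq G$ imply $[p,q]\subseteq X$. A point of $X$ is extreme if it is not the midpoint of a nondegenerate segment contained in $X$.
\end{Def}

\section{On covering by lines and generalized simplices}
\begin{Th}\label{geomth}
Let $G\subseteq\R^d$ be open. Let $X\subseteq G$ be closed in $G$, relatively convex in $G$, and without extreme points. Then for each $x\in X$ at least one of the following holds.
\begin{enumerate}
\item Some line through $x$ is contained in $X$.
\item Some generalized simplex $C$ satisfies $x\in\ri C$, $V_{\fin}(C)\subseteq\partial G$, $C\setminus V_{\fin}(C)\subseteq X$, and $\#V_{\dir}(C)\leqslant1$.
\end{enumerate}
\end{Th}

We keep these hypotheses throughout the section and assume that $x=0$. Put
\begin{equation}
T=\{y\mid[0,y]\subseteq\clos X\},\qquad V=T\setminus G,\qquad D=\{e\in S^{d-1}\mid te\in T\text{ for all }t\geqslant0\}.
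\end{equation}
These sets are closed, and $T$ is star-shaped about $0$. We have $0\notin V$ and $V\subseteq\partial G$. Since $X$ is closed in $G$,
\begin{equation}\label{TX}
T\setminus V\subseteq X.
\end{equation}
Also,
\begin{equation}\label{escape}
\text{if }y_j\in T,\ |y_j|\to\infty,\text{ and }y_j/|y_j|\to e,\text{ then }e\in D,
\end{equation}
because for fixed $t\geqslant 0$ the points $ty_j/|y_j|$ eventually lie in $T$. Now define
\begin{equation}
A=\Big\{\frac{(v,1)}{|(v,1)|}\;\Big|\;v\in V\Big\}\cup\{(e,0)\mid e\in D\}\subseteq S^d,\qquad n=(0,\dots,0,1)\in\R^{d+1}.
\end{equation}
The set $A$ is compact, by~\eqref{escape} and the closedness of $V$ and $D$.

\begin{Le}\label{axis}
The set $\conv A$ contains a point $tn$ with $t\geqslant0$.
\end{Le}
\begin{proof}
Suppose not. The last coordinate is nonnegative on $\conv A$, so the projection of $\conv A$ to $\R^d$ is a compact convex set that misses $0$. Hence some linear functional $h$ on $\R^d$ is negative on $V\cup D$ (take $h=0$ if $A$ is empty).

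The set $T_+=\{y\in T\mid h(y)\geqslant0\}$ contains $0$ and is closed and star-shaped. It is bounded by~\eqref{escape} and lies in $X$ by~\eqref{TX}. So $h$ attains its maximum over $T$ on a nonempty compact subset of $T_+$. Let $y$ be a maximizer of largest norm. Then $[0,y]\subseteq T_+\subseteq X\subseteq G$.

The point $y$ is the midpoint of a nondegenerate segment $[p,q]\subseteq X$. Since $G$ is open, we can shorten this segment so that $[0,p]$ and $[0,q]$ lie in $G$. Then $p,q\in T$ by relative convexity. As $h(p)+h(q)=2h(y)$, both $p$ and $q$ maximize $h$ over $T$. But one of them has larger norm than $y$, a contradiction.
\end{proof}

Since $\conv A$ is compact, there is a largest $\lambda\geqslant0$ with $\lambda n\in\conv A$. Fix a representation
\begin{equation}\label{rep}
\lambda n=\sum_{i=1}^k\alpha_iu_i,\qquad u_i\in A,\quad\alpha_i>0,\quad\sum_{i=1}^k\alpha_i=1.
\end{equation}

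\begin{Le}\label{top}
If the vector $u=\beta n+\sum_i\beta_iu_i$ belongs to $A$, then $\beta\leqslant\lambda\big(1-\sum_i\beta_i\big)$.
\end{Le}
\begin{proof}
For small $\varepsilon>0$, the coefficients on the right of the identity
\[
(\lambda+\varepsilon\beta)n=\varepsilon u+\sum_i(\alpha_i-\varepsilon\beta_i)u_i
\]
are positive. Their sum is $\sigma=1+\varepsilon(1-\sum_i\beta_i)$. Dividing by $\sigma$ gives a point of $\conv A$, so $\lambda+\varepsilon\beta\leqslant\lambda\sigma$. This is the claimed inequality.
\end{proof}

\begin{Le}\label{fill}
If a convex set $K$ contains $0$ and misses $V$, then $K\cap T$ is convex.
\end{Le}
\begin{proof}
By~\eqref{TX}, $K\cap T\subseteq X$. Let $p,q\in K\cap T$. For $t\in[0,1]$ the segment $I_t=[tp,tq]$ lies in $K$, and its endpoints lie in $K\cap T$. Let $s\in[0,1]$ be the largest number with $I_s\subseteq T$; it exists since $T$ is closed and contains $0$. For $t\leqslant s$ we have $I_t\subseteq K\cap T\subseteq G$.

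Suppose that $s<1$. Since $G$ is open, there is $s'\in(s,1]$ such that $I_t\subseteq G$ for all $t\leqslant s'$. By relative convexity, all these segments lie in $X$. Then $I_{s'}\subseteq T$, contrary to the choice of $s$. So $s=1$ and $[p,q]\subseteq K\cap T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geomth}]
The value of $\lambda$ decides which alternative we obtain.

{\bf 1) The case $\lambda=0$.}

The last coordinates in~\eqref{rep} show that $u_i=(e_i,0)$ with $e_i\in D$ for every $i$. Since $\sum_i\alpha_ie_i=0$, the cone $K=\cone(e_1,\dots,e_k)$ contains the line $\R e_1$.

If $v\in K\cap V$, then the point $(v,1)/|(v,1)|$ of $A$ has the form $\beta n+\sum_i\beta_iu_i$ with $\beta>0$. Lemma~\ref{top} excludes this, so $K\cap T$ is convex by Lemma~\ref{fill}. It contains the rays that generate $K$, hence $K\subseteq T$. By~\eqref{TX}, $\R e_1\subseteq K\subseteq X$.

{\bf 2) The case $\lambda>0$.}

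By Carath\'eodory's theorem for cones, after renumbering, $n$ is a positive combination of linearly independent vectors $u_1,\dots,u_r$. At least one of them has a positive last coordinate. Put
\[
\Gamma=\cone(u_1,\dots,u_r),\qquad C=\{y\in\R^d\mid(y,1)\in\Gamma\}.
\]
Then $C$ is a generalized simplex with $0\in\ri C$, $V_{\fin}(C)\subseteq V\subseteq\partial G$, and $V_{\dir}(C)\subseteq D$. We claim that
\begin{equation}\label{empty}
A\cap\Gamma=\{u_1,\dots,u_r\}.
\end{equation}
Indeed, let $u=\sum_{i\leqslant r}\beta_iu_i\in A$ with $\beta_i\geqslant0$. The triangle inequality and Lemma~\ref{top} with $\beta=0$ give
\[
1=|u|\leqslant\sum_{i\leqslant r}\beta_i\leqslant1.
\]
As the $u_i$ are distinct unit vectors, equality is possible only if one $\beta_i$ equals $1$ and the others vanish. This proves~\eqref{empty}.

Let $K=C\setminus V_{\fin}(C)$. This set contains $0$, and it misses $V$ by~\eqref{empty}. Only extreme points of $C$ were removed, so $K$ is convex and contains the intervals $[0,v)$ for $v\in V_{\fin}(C)$ and the rays $\{te\mid t\geqslant0\}$ for $e\in V_{\dir}(C)$. These intervals and rays also lie in $T$.

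By Lemma~\ref{fill}, the set $\clos(K\cap T)$ is convex. It therefore contains each point $a\in\conv V_{\fin}(C)$ and each nonnegative combination $b$ of the vectors in $V_{\dir}(C)$. It then also contains
\[
a+b=\lim_{t\to0+}\big((1-t)a+t\,(b/t)\big).
\]
Thus $C\subseteq T$, and $K\subseteq X$ by~\eqref{TX}.

Finally, suppose that $C$ has two distinct vertices $e,e'$ at infinity. The ray from $0$ in the direction $e''=(e+e')/|e+e'|$ lies in $C\subseteq T$, so $(e'',0)\in A\cap\Gamma$. This vector has two nonzero coefficients with respect to the independent family $u_1,\dots,u_r$, which contradicts~\eqref{empty}.
\end{proof}

\part{On extremal sets of minimal locally concave functions}\label{func}

\section{Extremal sets and their local properties}
An $\re$-valued function on a segment is called concave if its subgraph is convex. Let $\Omega\subseteq\R^d$ and $f\colon\Omega\to\re$. Let $\BG$ be the infimum of all locally concave functions $B\colon\Omega\to\re$ with $B\geqslant f$. It is itself a locally concave majorant of $f$. As in~\cite{Dob}, we assume that $\BG$ is finite on $\intX\Omega$. It is then continuous there.

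Let $\overline f$ be the least upper semicontinuous majorant of $f$. By continuity, $\BG\geqslant\overline f$ on $\intX\Omega$. The points of equality form the contact zone. The remaining set
\begin{equation}
E_{>0}=\{y\in\intX\Omega\mid\BG(y)>\overline f(y)\}
\end{equation}
is open, because $\BG-\overline f$ is lower semicontinuous on $\intX\Omega$.

Fix an affine functional $L$ and an affine subspace $l$ of $\R^d$. For $W\subseteq E_{>0}$ write $U(W)=\{y\in W\mid\BG(y)=L(y)\}$. If $W$ is closed and convex and $\BG\leqslant L$ on $W$, then $U(W)$ is closed and convex. In that case $l\cap U(W)$ is a face of $U(W)$ exactly when $p,q\in U(W)$ and $(p,q)\cap l\ne\varnothing$ imply $p,q\in l$.

\begin{Def}[{see~\cite[Definitions~11.1 and~11.8]{Dob}}]
Call a closed convex set $W\subseteq E_{>0}$ admissible if $\BG\leqslant L$ on $W$ and $l\cap U(W)$ is a face of $U(W)$ with affine hull $l$. The pre-extremal set is
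\begin{equation}\label{preext}
\Et(L,l)=\bigcup_{W\text{ admissible}}l\cap U(W)\cap\intX W.
\end{equation}
Its connected component containing a point $x$ is the extremal set $E(x,L,l)$.
\end{Def}

\begin{Le}\label{local}
A closed convex set $W\subseteq E_{>0}$ is admissible whenever its interior meets $\Et(L,l)$.
\end{Le}
\begin{proof}
Place the origin at a point of $\Et(L,l)\cap\intX W$, so that $l$ is a linear subspace. Take an admissible $W_0$ with $0\in\intX W_0$. The function $\varphi=\BG-L$ is concave on $W$ and on $W_0$, and $\varphi(0)=0$. For each $y\in W\cup W_0$ and all small $t>0$, we therefore have
\[
ty\in W\cap W_0\qquad\text{and}\qquad t\varphi(y)\leqslant\varphi(ty)\leqslant0.
\]
So $\BG\leqslant L$ on $W$. Moreover, if $y$ lies in one of the sets $U(W)$, $U(W_0)$, then $ty$ lies in both. Hence $l\cap U(W)$ and $l\cap U(W_0)$, which both contain $0$, have the same affine hull $l$.

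Now let $p,q\in U(W)$ and let $(p,q)$ meet $l$. For small $t>0$ we have $tp,tq\in U(W_0)$, and $(tp,tq)$ meets $l$. Thus $tp,tq\in l$, and so $p,q\in l$.
\end{proof}

The next lemma is the only place where the minimality of $\BG$ is used.

\begin{Le}\label{tilt}
Let $W\subseteq E_{>0}$ be a closed ball of positive radius with center $y$. If $\BG\leqslant L$ on $W$ and $\BG(y)=L(y)$, then $y\in\conv(U(W)\cap\partial W)$.
\end{Le}
\begin{proof}
Otherwise there is an affine functional $h$ with $h(y)<0$ and $h>0$ on the compact set $U(W)\cap\partial W$. The function $L-\BG$ is positive on $\partial W\cap\{h\leqslant0\}$, and $L-\overline f$ is positive on $W$. Both functions are lower semicontinuous and both sets are compact, so there are positive lower bounds. Hence, for small $\varepsilon>0$, the functional $M=L+\varepsilon h$ satisfies
\[
M>\BG\ \text{ on }\partial W,\qquad M\geqslant f\ \text{ on }W,\qquad M(y)<\BG(y).
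\]
Put $B=\min(\BG,M)$ on $W$ and $B=\BG$ on $\Omega\setminus W$. Then $B\geqslant f$ and $B(y)<\BG(y)$. To contradict minimality, it remains to check that $B$ is locally concave.

The function $B$ is finite and concave on $W$. It equals $\BG$ outside the compact set $Q=\{z\in W\mid M(z)\leqslant\BG(z)\}$, which lies in $\intX W$. So we need only consider a nondegenerate segment $I\subseteq\Omega$ containing a point $z\in Q$. The function $\BG$ is finite near $z$. It cannot equal $+\infty$ at a point $w\in I$, since by concavity it would then equal $+\infty$ on $(z,w]$. Thus $\BG$ and $B$ are finite on the same subinterval of $I$ and equal $-\infty$ on the rest of $I$. Each point of this subinterval has a neighborhood that lies in $W$ or misses $Q$. So $B$ is concave near each point of the subinterval, and hence concave on $I$.
\end{proof}

\section{The structural theorem}
\begin{Th}[{Dobronravov~\cite[Theorem~12.2]{Dob}}]\label{main}
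For each $x\in\Et(L,l)$ at least one of the following holds.
\begin{enumerate}
\item Some line through $x$ is contained in $E(x,L,l)$.
\item Some generalized simplex $C\subseteq\clos E(x,L,l)$ satisfies
\[
x\in\ri C,\qquad V_{\fin}(C)\subseteq\partial E_{>0},\qquad C\setminus V_{\fin}(C)\subseteq E(x,L,l),\qquad\#V_{\dir}(C)\leqslant1.
\]
\end{enumerate}
\end{Th}
\begin{proof}
We check the three hypotheses of Theorem~\ref{geomth} for $G=E_{>0}$ and $X=\Et(L,l)$.

{\bf 1) The set $X$ is closed in $G$.} Let $y\in G\cap\clos X$. Then $y\in l$, and $\BG(y)=L(y)$ by continuity. A small closed ball centered at $y$ is admissible by Lemma~\ref{local}. So $y\in X$ by~\eqref{preext}.

{\bf 2) The set $X$ is relatively convex in $G$.} Let $p,q\in X$ and $[p,q]\subseteq G$. For small $\varepsilon>0$, the closed $\varepsilon$-neighborhood $W$ of $[p,q]$ lies in $G$ and is admissible by Lemma~\ref{local}. The convex set $l\cap U(W)\cap\intX W$ contains $p$ and $q$ and lies in $X$.

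{\bf 3) The set $X$ has no extreme points.} Let $y\in X$, and let $W$ be a small closed ball centered at $y$, which is again admissible. By Lemma~\ref{tilt}, $y$ is a convex combination of other points of the convex set $U(W)$. Hence it is the midpoint of a nondegenerate segment in $U(W)\cap\intX W$. Since $l\cap U(W)$ is a face containing $y$, this segment lies in $l$, and therefore in $X$.

Theorem~\ref{geomth} now gives a line or a generalized simplex $C$. The line, or the set $C\setminus V_{\fin}(C)$, is a convex subset of $X$ containing $x$, so it lies in the component $E(x,L,l)$. In the second case $[x,v)\subseteq C\setminus V_{\fin}(C)$ for each finite vertex $v$, whence $C\subseteq\clos E(x,L,l)$.
\end{proof}

\end{document}
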